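\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\newcommand{\Mod}{\mathrm{Mod}\text{-}R}
\newcommand{\Der}{\mathrm{D}(\Mod)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Prod}{Prod}
\DeclareMathOperator{\Cogen}{Cogen}
\DeclareMathOperator{\Pinj}{Pinj}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\PE}{PE}
\DeclareMathOperator{\pp}{pp}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Ht}{\mathcal{H}_\tau}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Xcal}{\mathcal{X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
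\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Left almost split morphisms and their kernels in a cotilting heart}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Angeleri H\"ugel, Herzog and Laking identified the injective envelopes of the simple objects in a cotilting heart with the critical and the special neg-isolated modules. We give a short proof of their theorem, over an arbitrary ring. Both cases follow from one observation: the kernel of a left almost split morphism, computed in the heart, is either zero or a simple object whose injective envelope is the domain.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Beilinson, Bernstein and Deligne \cite{BBD}, one of the first questions asked about a $t$-structure has been what the simple objects of its heart are. For the $t$-structures that Happel, Reiten and Smal{\o} \cite{HRS} attach to torsion pairs in a module category, one may hope for an answer in terms of modules.

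Let $C$ be a cotilting module over a ring $R$, with torsion pair $\tau=(\Qcal,\Ccal)$, where $\Ccal=\Cogen(C)$. The \textbf{cotilting heart} $\Ht$ carries the torsion pair $(\Ccal,\Qcal[-1])$. Its simple objects are thus of two kinds: the \emph{torsion} ones, which lie in $\Ccal$, and the \emph{torsionfree} ones, which lie in $\Qcal[-1]$. Angeleri H\"ugel, Herzog and Laking \cite{AHL} described the injective envelopes of both kinds. Their answer involves the \textbf{neg-isolated} modules, which are the domains of left almost split morphisms in the category $\Pinj(\Ccal)$ of pure-injective modules in $\Ccal$. Such a module is \textbf{critical} if one of these morphisms has non-zero kernel, and \textbf{special} if it is not critical and lies in $\Prod(C)$.

\begin{thmA}[\cite{AHL}; proved in \S\ref{sec:proof}]
For a module $N$, the three conditions below are equivalent.
\begin{enumerate}
\item Some torsion simple object of $\Ht$ has injective envelope isomorphic to $N$.
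\item The module $N$ is critical neg-isolated in $\Ccal$.
\item There are a torsionfree, almost torsion module $S$ and an exact sequence of modules
\[0\longrightarrow S\overset{a}{\longrightarrow}N\overset{b}{\longrightarrow}\bar N\longrightarrow 0\]
in which $a$ is a $\Ccal^{\perp_1}$-envelope and $b$ is strong left almost split in $\Ccal$.
\end{enumerate}
\end{thmA}

\begin{thmB}[\cite{AHL}; proved in \S\ref{sec:proof}]
For a module $N$, the three conditions below are equivalent.
\begin{enumerate}
\item Some torsionfree simple object of $\Ht$ has injective envelope isomorphic to $N$.
\item The module $N$ is special neg-isolated in $\Ccal$.
\item There are a torsion, almost torsionfree module $S$ and an exact sequence of modules
\[0\longrightarrow N\overset{a}{\longrightarrow}\bar N\overset{b}{\longrightarrow}S\longrightarrow 0\]
in which $a$ is strong left almost split in $\Ccal$ and $b$ is a $\Ccal$-cover.
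\end{enumerate}
\end{thmB}

The proof in \cite{AHL} enters the heart only with a morphism that is left almost split in $\Ccal$ and whose domain is known to lie in $\Prod(C)$. Much of the work goes into reaching that position. Free realisations of pp-formulas are used to pass from $\Pinj(\Ccal)$ to $\Ccal$ \cite[Thm.~5.10]{AHL}. Critical modules are placed in $\Prod(C)$ by way of a localised functor category and a $\Ccal$-cover of an injective cogenerator \cite[5.15--5.18]{AHL}. Special modules receive a separate argument \cite[Prop.~5.19]{AHL}.

Our point is that none of this preparation is necessary. Both $\Pinj(\Ccal)$ and $\Ccal$ are already full subcategories of $\Ht$ containing its injective objects. In \emph{any} such subcategory, a left almost split morphism with non-zero kernel $K$ in $\Ht$ has an injective domain, and $K$ is the least non-zero subobject of that domain (Proposition~\ref{prop:key}). Theorems A and B are then the two cases $H^0(K)\neq0$ and $H^1(K)\neq0$. The argument uses no pp-formulas and no functor categories. It does not need $\Ht$ to be Grothendieck, and it does not appeal to the existence of $\Ccal$-covers or $\Ccal^{\perp_1}$-envelopes. Beyond the construction of the heart, it imports only Bazzoni's theorem that $C$ is pure-injective and the existence of pure-injective envelopes in a definable subcategory.

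Several ingredients come from earlier work. Proposition~\ref{prop:key} is a variant of \cite[Prop.~2.7]{AHL}, where the idea is traced to Crawley-Boevey \cite{CB}. There the domain is assumed injective. We drop this assumption by an argument like the one which shows, in \cite[Prop.~5.16(3)]{AHL}, that critical modules are split injective. Lemmas~\ref{lem:heart} and~\ref{lem:inj} and Proposition~\ref{prop:simples} are known, and we include their proofs. The closest recent work is that of Ebrahimi, Hafezi and Wei \cite[Thms.~1.2 and 1.3]{EHW}. Over a finite dimensional algebra, they start from an indecomposable module in $\Prod(C)$ and form the product of its radical maps to the indecomposables in $\Prod(C)$. They recover the simple objects from the kernel and the torsion part of the cokernel of this map, and the same two modules appear in our Theorem~\ref{thm:three}. Extensions of Theorems A and B to cosilting torsion pairs, built on \cite{AHL}, and their applications to mutation can be found in \cite{ALS1,ALS2} and in the survey \cite{A}.

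\section{Background}

\subsection{Notation}
Modules are right modules over a unital ring $R$, and subcategories are full and closed under isomorphism. We view $\Mod$ inside $\Der$, in degree zero. The class $\Prod(C)$ consists of the summands of powers of $C$, and $\Cogen(C)$ of their submodules. The symbols $\perp_0$ and $\perp_1$ denote orthogonality with respect to $\Hom_R$ and $\Ext^1_R$.

A morphism $a\colon M\to X$ with $X\in\Xcal$ is an \textbf{$\Xcal$-envelope} if every morphism from $M$ to an object of $\Xcal$ factors through $a$, and every endomorphism $h$ of $X$ with $ha=a$ is invertible. The dual notion is that of an \textbf{$\Xcal$-cover}.

Two abelian categories will be in play. The words \emph{one-to-one} and \emph{onto}, and the symbols $\Ker$ and $\Coker$, always refer to $\Mod$. Between modules, \emph{monic} and \emph{epic} refer to the heart. Being a split monomorphism means the same in both.

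\subsection{Torsion pairs and HRS-tilts}
Let $\tau=(\Tcal,\Fcal)$ be a torsion pair in $\Mod$, and write $t(M)$ for the torsion submodule of $M$. The heart of the HRS-tilt of $\tau$ is
\[\Ht=\{X\in\Der\mid H^0(X)\in\Fcal,\ H^1(X)\in\Tcal,\ H^i(X)=0\text{ for }i\neq0,1\}.\]
We use two facts from \cite{BBD} and \cite[\S I.2]{HRS}.
\begin{enumerate}
\item[(H1)] The category $\Ht$ is abelian. Its short exact sequences are the triangles with all three terms in $\Ht$, and $\Ext^1_{\Ht}(X,Y)\cong\Hom_{\Der}(X,Y[1])$.
\item[(H2)] The pair $(\Fcal,\Tcal[-1])$ is a torsion pair in $\Ht$. In particular, in $\Ht$ the class $\Fcal$ is closed under quotients, $\Tcal[-1]$ is closed under subobjects, and each simple object lies in exactly one of the two.
\end{enumerate}

\begin{lemma}\label{lem:heart}
\begin{enumerate}
\item Let $f\colon M\to M'$ be a morphism in $\Fcal$, with kernel $K$ in $\Ht$. Then
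\[H^0(K)\cong\Ker f\qquad\text{and}\qquad H^1(K)\cong t(\Coker f).\]
Thus $f$ is monic exactly when it is one-to-one and $\Coker f\in\Fcal$.
\item Let $g$ be a morphism in $\Tcal$. Then $g[-1]$ is epic exactly when $g$ is onto and $\Ker g\in\Tcal$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{(1)} Let $I$ and $M''$ be the image and the cokernel of $f$ in $\Ht$. Both lie in $\Fcal$ by (H2). Taking cohomology gives exact sequences of modules
\[0\to H^0(K)\to M\to I\to H^1(K)\to0,\qquad 0\to I\to M'\to M''\to0.\]
So $\Ker f\cong H^0(K)$, and $\Coker f$ has the torsion submodule $H^1(K)$ with torsionfree quotient $M''$.

\textbf{(2)} By (H2), the kernel of $g[-1]$ lies in $\Tcal[-1]$. By (H1), the short exact sequences of $\Ht$ with all terms in $\Tcal[-1]$ are the shifts of the short exact sequences of torsion modules.
\end{proof}

\subsection{Cotilting modules}
A module $C$ is \textbf{cotilting} if $\Cogen(C)={}^{\perp_1}C$; see \cite[Prop.~1.7]{CDT} for the equivalence with the axioms used in \cite{AHL}. We fix such a module and put $\Ccal=\Cogen(C)$ and $\Qcal={}^{\perp_0}C$. Then $(\Qcal,\Ccal)$ is a torsion pair and $\Prod(C)\subseteq\Ccal\cap\Ccal^{\perp_1}$. Moreover $\Ccal$ contains all submodules of free modules, so $C$ has injective dimension at most one. The next lemma goes back to \cite{CGM}.

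\begin{lemma}\label{lem:inj}
For $\tau=(\Qcal,\Ccal)$, the heart $\Ht$ has enough injectives, and these are the modules in $\Prod(C)$.
\end{lemma}
\begin{proof}
Let $P\in\Prod(C)$, $M\in\Ccal$ and $T\in\Qcal$. By (H1), we have $\Ext^1_{\Ht}(M,P)\cong\Ext^1_R(M,P)=0$ and $\Ext^1_{\Ht}(T[-1],P)\cong\Ext^2_R(T,P)=0$. So $P$ is injective by (H2). It remains to embed each $X\in\Ht$ in a power of $C$.

Choose a free module $F$ and a morphism $F[-1]\to X$ that is onto on $H^1$, and form a triangle $F[-1]\to X\to M\to F$. The cohomology sequence shows that $M$ is a module, namely an extension of a submodule of $F$ by $H^0(X)$. Hence $M\in\Ccal$, and $X\to M$ is monic by (H1). The evaluation map $v\colon M\to C^{\Hom_R(M,C)}$ is one-to-one. Since $\Hom_R(v,C)$ is onto and powers of $C$ lie in ${}^{\perp_1}C$, we get $\Coker v\in{}^{\perp_1}C=\Ccal$. Thus $v$ is monic as well.
\end{proof}

Purity enters through the following two facts.
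\begin{enumerate}
\item[(P1)] The module $C$ is pure-injective and the class $\Ccal$ is definable \cite{Baz}. In particular, we have $\Prod(C)\subseteq\Pinj(\Ccal)$.
\item[(P2)] For $M\in\Ccal$, the pure-injective envelope $e\colon M\to\PE(M)$ has $\PE(M)\in\Pinj(\Ccal)$, and every map from $M$ to a pure-injective module extends along $e$ \cite[Thms.~3.4.8 and 4.3.18]{Prest}.
\end{enumerate}

\subsection{Kernels of left almost split morphisms}
We come to the observation on which the proof rests.

\begin{definition}
A morphism $f\colon N\to N'$ in a category $\Xcal$ is \textbf{left almost split in $\Xcal$} if the morphisms of $\Xcal$ with domain $N$ that factor through $f$ are exactly those that are not split monomorphisms. It is \textbf{strong} if these factorisations are unique.
\end{definition}

\begin{proposition}\label{prop:key}
Let $\Acal$ be an abelian category with enough injectives.
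\begin{enumerate}
\item Let $\Xcal\subseteq\Acal$ be a subcategory containing the injectives, and let $f\colon N\to N'$ be left almost split in $\Xcal$. If the kernel $K$ of $f$ is non-zero, then $K$ is simple and $K\to N$ is an injective envelope.
\item Let $K\to N$ be an injective envelope of a simple object, with cokernel $p\colon N\to\bar N$. Then $p$ is strong left almost split in $\Acal$, and $1+up$ is invertible for every $u\colon\bar N\to N$.
\end{enumerate}
\end{proposition}
\begin{proof}
\textbf{(1)} Given a subobject $U\subseteq N$, embed $N/U$ in an injective object $E$. This yields a morphism $g\colon N\to E$ in $\Xcal$ with kernel $U$. Either $g$ is a split monomorphism, or $g$ factors through $f$ and then $K\subseteq U$. For $U=0$ the second alternative is impossible, so $N$ is injective. For $U\neq0$ the first is impossible, so $K$ is the least non-zero subobject of $N$. Hence $K$ is simple and essential in $N$.

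\textbf{(2)} Here $N$ is injective and $K$ is its least non-zero subobject. So a morphism with domain $N$ fails to be a split monomorphism exactly when it kills $K$, that is, when it factors through the epimorphism $p$. The endomorphism $1+up$ does not kill $K$, so it is a split monomorphism. It is invertible because $N$ is indecomposable.
\end{proof}

\section{Simple objects in the heart}

In this section $\tau=(\Tcal,\Fcal)$ is any torsion pair in $\Mod$. We recall the description of the simple objects from \cite[Thm.~3.6]{AHL}.

\begin{definition}
A module $0\neq F\in\Fcal$ is \textbf{torsionfree, almost torsion} if
\begin{enumerate}
\item[(AT1)] $F/U\in\Tcal$ for each non-zero submodule $U$, and
\item[(AT2)] each one-to-one map from $F$ to a module in $\Fcal$ has its cokernel in $\Fcal$.
\end{enumerate}
A module $0\neq T\in\Tcal$ is \textbf{torsion, almost torsionfree} if
\begin{enumerate}
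\item[(ATF1)] $U\in\Fcal$ for each proper submodule $U$, and
\item[(ATF2)] each map from a module in $\Tcal$ onto $T$ has its kernel in $\Tcal$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:simples}
A module $F\in\Fcal$ is simple in $\Ht$ if and only if it is torsionfree, almost torsion. For $T\in\Tcal$, the object $T[-1]$ is simple if and only if $T$ is torsion, almost torsionfree.
\end{proposition}
\begin{proof}
The quotients of $F\neq0$ in $\Ht$ lie in $\Fcal$. So $F$ is simple if and only if every non-zero map from $F$ to a module in $\Fcal$ is monic, that is, one-to-one with cokernel in $\Fcal$ (Lemma~\ref{lem:heart}). These maps are all one-to-one exactly when $\Hom_R(F/U,\Fcal)=0$ for all $U\neq0$, which is (AT1). The condition on their cokernels is (AT2).

Dually, for $T\neq0$, the object $T[-1]$ is simple if and only if every non-zero map from a module in $\Tcal$ to $T$ is onto with kernel in $\Tcal$. These maps are all onto exactly when $\Hom_R(\Tcal,U)=0$ for all $U\subsetneq T$, which is (ATF1). The condition on their kernels is (ATF2).
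\end{proof}

\section{Injective envelopes in a cotilting heart}

From now on $\tau=(\Qcal,\Ccal)$. We translate the two parts of Proposition~\ref{prop:key} into statements about modules.

\begin{theorem}\label{thm:three}
Let $\Prod(C)\subseteq\Xcal\subseteq\Ccal$, and let $f\colon N\to N'$ be left almost split in $\Xcal$. Exactly one of the following holds:
\[\text{\rm(a)}\ \Ker f\neq0,\qquad\quad\text{\rm(b)}\ \Coker f\notin\Ccal,\qquad\quad\text{\rm(c)}\ N\notin\Prod(C).\]
In case {\rm(a)}, $N$ is the injective envelope in $\Ht$ of the torsion simple object $\Ker f$. In case {\rm(b)}, it is the injective envelope of the torsionfree simple object $t(\Coker f)[-1]$.
\end{theorem}
\begin{proof}
Let $K$ be the kernel of $f$ in $\Ht$. By Lemmas~\ref{lem:heart} and~\ref{lem:inj}, the three conditions say respectively that $H^0(K)\neq0$, that $H^1(K)\neq0$, and that $N$ is not injective in $\Ht$.

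If $K=0$, then $f$ is monic and does not split, so (c) holds and the other two fail. If $K\neq0$, then $K$ is simple with injective envelope $N$, by Proposition~\ref{prop:key}(1). So (c) fails. By (H2), exactly one of $H^0(K)$ and $H^1(K)$ is non-zero, and Lemma~\ref{lem:heart}(1) identifies $K$ in each case.
\end{proof}

\begin{proposition}\label{prop:sequences}
Let $K\to N$ be an injective envelope of a simple object in $\Ht$, with cokernel $p\colon N\to\bar N$. Then $N\in\Prod(C)$, and $p$ is a strong left almost split morphism in $\Ccal$.
\begin{enumerate}
\item If $K=S\in\Ccal$, there is an exact sequence of modules $0\to S\overset{a}{\to}N\overset{p}{\to}\bar N\to0$, and $a$ is a $\Ccal^{\perp_1}$-envelope.
\item If $K=S[-1]$ with $S\in\Qcal$, there is an exact sequence of modules $0\to N\overset{p}{\to}\bar N\overset{b}{\to}S\to0$, and $b$ is a $\Ccal$-cover.
\end{enumerate}
\end{proposition}
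\begin{proof}
We have $N\in\Prod(C)\subseteq\Ccal\cap\Ccal^{\perp_1}$ by Lemma~\ref{lem:inj}, and then $\bar N\in\Ccal$ by (H2). By Proposition~\ref{prop:key}(2), $p$ is strong left almost split in $\Ht$, hence in $\Ccal$. Both sequences are instances of the cohomology sequence
\[0\to H^0(K)\to N\overset{p}{\to}\bar N\to H^1(K)\to0.\]

\textbf{(1)} For $Y\in\Ccal^{\perp_1}$ we have $\Ext^1_R(\bar N,Y)=0$, so every map $S\to Y$ factors through $a$. If $ha=a$, then $h=1+up$ for some $u\colon\bar N\to N$, and this is invertible by Proposition~\ref{prop:key}(2).

\textbf{(2)} For $M\in\Ccal$ we have $\Ext^1_R(M,N)=0$, so every map $M\to S$ factors through $b$. If $bh=b$, then $h=1+pu$ for some $u\colon\bar N\to N$, and this has the inverse $1-p(1+up)^{-1}u$.
\end{proof}

\section{Neg-isolated modules}

\subsection{Critical and special modules}\label{sec:proof}
We recall the notions in condition (2) of the two theorems from \cite[Defs.~5.11, 5.13 and 5.20]{AHL}.

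\begin{definition}\label{def:neg}
A module $N\in\Pinj(\Ccal)$ is \textbf{neg-isolated in $\Ccal$} if it is the domain of a left almost split morphism $f$ in $\Pinj(\Ccal)$. It is \textbf{critical} if $f$ can be chosen with $\Ker f\neq0$. A neg-isolated module is \textbf{special} if it lies in $\Prod(C)$ and is not critical.
\end{definition}

\begin{proof}[Proof of Theorems A and B]
We treat the two theorems together.

\textbf{[(2)$\Rightarrow$(1)]} By (P1), Theorem~\ref{thm:three} applies with $\Xcal=\Pinj(\Ccal)$. A critical module falls under case (a). For a special module, (a) and (c) are excluded by definition, which leaves (b).

\textbf{[(3)$\Rightarrow$(1)]} Apply Theorem~\ref{thm:three} with $\Xcal=\Ccal$. In Theorem A, the morphism $b$ has kernel $S\neq0$, so we are in case (a). In Theorem B, the cokernel $S$ of $a$ is non-zero and lies in $\Qcal$, so we are in case (b).

\textbf{[(1)$\Rightarrow$(3)]} Combine Propositions~\ref{prop:sequences} and~\ref{prop:simples}.

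\textbf{[(1)$\Rightarrow$(2)]} Take $p\colon N\to\bar N$ as in Proposition~\ref{prop:sequences}, and let $e\colon\bar N\to\PE(\bar N)$ be the pure-injective envelope. By (P1) and (P2), $ep$ is a morphism in $\Pinj(\Ccal)$, and a map from $N$ to a pure-injective module factors through $ep$ if and only if it factors through $p$. So $ep$ is left almost split in $\Pinj(\Ccal)$. Thus $N$ is neg-isolated and lies in $\Prod(C)$, and is therefore critical or special. Now $N$ has only one simple subobject in $\Ht$. By (2)$\Rightarrow$(1), this subobject is torsion if $N$ is critical and torsionfree if $N$ is special. The claim follows.
\end{proof}

\subsection{Other forms of the definitions}
The proof is now complete. In \cite{AHL}, however, neg-isolated and special modules are each defined by a list of equivalent conditions, and Definition~\ref{def:neg} selects one from each list. We check, independently of \cite{AHL}, that Theorems A and B hold whichever is selected.

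\begin{remark}
The other three conditions for $N$ to be special \cite[Prop.~5.19]{AHL} ask for a morphism $f$ with domain $N$ of one of the following kinds.
\begin{itemize}
\item It is one-to-one and strong left almost split in $\Ccal$, and $N\in\Prod(C)$.
\item It is one-to-one and strong left almost split in $\Ccal$, with torsion, almost torsionfree cokernel.
\item It is left almost split in $\Pinj(\Ccal)$, with cokernel outside $\Ccal$.
\end{itemize}
Each of these puts $f$ in case (b) of Theorem~\ref{thm:three}, so $N$ is special by Theorem B. Conversely, a special module satisfies the first two by Theorem B and the third by Theorem~\ref{thm:three}.
\end{remark}

Of the other three conditions for neg-isolation \cite[Thm.~5.10]{AHL}, one asks that the pure-injective module $N$ be the domain of a left almost split morphism in $\Ccal$. Composing with $e$ as above shows that this implies neg-isolation in our sense. For critical and special modules, the converse is contained in condition (3) of the theorems.

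The remaining two concern the localisation $\Gcal$ of the functor category $(R\text{-mod},\mathrm{Ab})$ at the definable class $\Ccal$, and the pp-types $\pp(M,m)$. To compare them with ours we use three standard facts.
\begin{enumerate}
\item[(M1)] The category $\Gcal$ is Grothendieck, and $N\mapsto(N\otimes_R-)_\Ccal$ is an equivalence from $\Pinj(\Ccal)$ to $\Inj(\Gcal)$ \cite[Ch.~12]{Prest}. Hence $\Pinj(\Ccal)=\Prod(W)$ for some module $W$.
\item[(M2)] If $U$ is pure-injective and $\pp(M,m)\subseteq\pp(U,u)$, then some homomorphism $M\to U$ sends $m$ to $u$ \cite[Cor.~3.3]{Z}.
\item[(M3)] Indecomposable pure-injective modules have local endomorphism rings \cite[Thm.~4.3.43]{Prest}.
\end{enumerate}

\begin{proposition}
For an indecomposable module $N\in\Pinj(\Ccal)$ and $0\neq n\in N$, the following are equivalent.
\begin{enumerate}
\item The module $N$ is neg-isolated in $\Ccal$.
\item The object $(N\otimes_R-)_\Ccal$ is the injective envelope of a simple object of $\Gcal$.
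\item Among the pp-types realised in $\Ccal$ that properly contain $\pp(N,n)$, there is a least one.
\end{enumerate}
\end{proposition}
\begin{proof}
\textbf{[(1)$\Leftrightarrow$(2)]} Use (M1) and Proposition~\ref{prop:key} with $\Xcal=\Inj(\Gcal)$. In one direction, a left almost split morphism between injectives has non-zero kernel. In the other, compose $p$ with an embedding of its target in an injective object.

\textbf{[(1)$\Leftrightarrow$(3)]} A morphism $g\colon N\to U$ in $\Pinj(\Ccal)$ is a split monomorphism if and only if $\pp(U,g(n))=\pp(N,n)$. Indeed, if the types agree, (M2) gives $r$ with $rg(n)=n$; then $1-rg$ is not invertible, so $rg$ is invertible by (M3). By (P2) and (M2), the types in (3) are therefore the types $\pp(U,g(n))$ where $g$ is not a split monomorphism. A left almost split $g$ gives the least of them.

Conversely, let $\Phi^+$ be the least. Let $J$ be the set of maps $N\to W$ that are not split monomorphisms, and let $f\colon N\to W^J$ be the induced map (compare \cite[Thm.~1.2]{EHW}). Since $\Pinj(\Ccal)=\Prod(W)$, each $g$ that is not a split monomorphism factors through $f$. The type of $f(n)$ is the intersection of the types of its components, so it contains $\Phi^+$. Hence $f$ is not a split monomorphism, and it is left almost split.
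\end{proof}

\section{Examples}

We close by showing that all three cases of Theorem~\ref{thm:three} occur, with $\Xcal=\Ccal$.

\begin{example}
Let $R=\mathbb Z$ and let $\Ccal$ be the cotilting class of torsionfree groups. Every non-zero map from $\mathbb Q$ to a torsionfree group is a split monomorphism, so $\mathbb Q\to0$ is left almost split. This is case (a), and $\mathbb Q$ is simple and injective in $\Ht$.

For a prime $q$, let $g$ be a map from the $q$-adic integers $\mathbb Z_q$ to a torsionfree group $M$. If its image lies in $qM$, then $g$ factors through multiplication by $q$ on $\mathbb Z_q$. Otherwise $g$ is a pure embedding, and so it splits. Multiplication by $q$ is thus left almost split. This is case (b), and $\mathbb Z_q$ is the injective envelope of $(\mathbb Z/q\mathbb Z)[-1]$.
\end{example}

\begin{example}
Let $R=C=k[x]/(x^2)$ for a field $k$, so that $\Ccal=\Mod$. The embedding $k\to R$ of the socle is left almost split and $k\notin\Prod(C)$. This is case (c).
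\end{example}

\end{document}
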